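\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{case}{Case}[thm]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Many triangles with many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among graphs of maximum degree at most $r$, the largest number of triangles was found by Chase when the number $n$ of vertices is fixed, and by Chakraborti and Chen when the number $m$ of edges is fixed. Kirsch and Radcliffe asked what happens when both are fixed.

We answer this question for all $n$, $m$ and $r$, up to an additive error $O(r^2)$ that does not depend on $n$ or $m$. Our upper bound has no error term, and it is attained by two infinite families of graphs. Once $m$ is too large for a disjoint union of cliques, the answer has three phases, each with its own construction. All three consist of copies of $K_{r+1}$ and one graph on at most $2r+1$ vertices, as a conjecture of Cambie, de Joannis de Verclos and Kang predicts.
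\end{abstract}

\maketitle

\section{Introduction}

How many complete subgraphs can a graph have if its resources are limited? Write $k_t(G)$ for the number of copies of $K_t$ in $G$. When the only limit is the number $m$ of edges, the theorem of Kruskal \cite{Kru} and Katona \cite{Kat} shows that $k_t$ is maximized by the colex graph $\cC(m)$. This graph consists of the largest clique that $m$ edges allow and one further vertex, which uses the remaining edges.

A bound $r$ on the maximum degree limits the size of a clique, and the natural response is to build as many copies of $K_{r+1}$ as possible. Cutler and Radcliffe \cite{CR} showed that this maximizes the total number of cliques on a given number of vertices. Gan, Loh and Sudakov \cite{GLS} conjectured the same for each clique size and reduced their conjecture to triangles. Chase then settled the triangle case; see also Chao and Dong \cite{CD}.

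\begin{thm}[Chase \cite{Chase}]\label{thm:chase}
Let $t\ge3$ and $n=a(r+1)+b$ with $0\le b\le r$. Every graph $G$ with $n$ vertices and $\Delta(G)\le r$ satisfies $k_t(G)\le k_t(aK_{r+1}\cup K_b)$.
\end{thm}

Kirsch and Radcliffe \cite{KR} conjectured the corresponding statement for a given number of edges, and proved it for $t=3$ and $r\le8$. It is now known in full.

\begin{thm}[Chakraborti and Chen \cite{CC}]\label{thm:cc}
Let $t\ge3$ and $m=a'\binom{r+1}2+b'$ with $0\le b'<\binom{r+1}2$. Every graph $G$ with $m$ edges and $\Delta(G)\le r$ satisfies $k_t(G)\le k_t(a'K_{r+1}\cup\cC(b'))$.
\end{thm}

\subsection{Fixing both the vertices and the edges}

Kirsch and Radcliffe also raised the common refinement of these two problems, in which $n$, $m$ and $r$ are all prescribed (see \cite[Section 5]{CDK}). For $r\ge1$ and $0\le m\le\min\{nr/2,\binom n2\}$, let
\[
F(n,m,r)=\max\{k_3(G): G\text{ has $n$ vertices, $m$ edges and }\Delta(G)\le r\}.
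\]
Write $n=a(r+1)+b$ with $0\le b\le r$. Define the \emph{surplus} $q$ and the \emph{deficiency} $D$ by
\[
q=m-a\binom{r+1}2-\binom b2,\qquad D=nr-2m=b(r+1-b)-2q.
\]
If $q\le0$, then the graph in Theorem~\ref{thm:cc} fits on $n$ vertices, so that theorem determines $F(n,m,r)$. The problem therefore lies in the range $q>0$, where $G$ has more edges than any disjoint union of cliques with the same order and degree bound. In this range $a,b\ge1$. Cambie, de Joannis de Verclos and Kang solved the case $n=r+2$ for triangles. They did not propose a general formula, but they did predict the shape of the extremal graphs.

\begin{conj}[Cambie, de Joannis de Verclos and Kang \cite{CDK}]\label{conj:cdk}
If $q>0$ and $t\ge 3$, then a graph maximizing $k_t$ for given $n$, $m$ and $r$ has the form $(a-1)K_{r+1}\cup H$.
\end{conj}

The closest earlier result concerns the end $D=0$ of the range, where $G$ is regular.

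\begin{thm}[Chen, Gong, Lu, Tu and Yuan \cite{CGLTY}]\label{thm:reg}
We have $F(n,m,r)\le k_3(aK_{r+1}\cup K_b)-q$. If $D=0$, then equality holds whenever $r$ is odd, $b$ is odd, or $3b\le2(r+1)$.
\end{thm}

The same authors found regular counterexamples to Conjecture~\ref{conj:cdk} for triangles, which arise from a parity obstruction.

\subsection{Results and Notation}

We determine $F(n,m,r)$, up to $O(r^2)$, throughout the range $q>0$. Let $s$ be the smaller real root of $s(r+1-s)=D$, and put
\[
\lambda_1=\frac{Dq}{b},\qquad
\lambda_2=bs(b-s),\qquad
\lambda_3=\frac13\Bigl(b^3-\Bigl(b-\frac D{r+1}\Bigr)^3\Bigr).
\]
Set
\[
T(n,m,r)=a\binom{r+1}3+\binom b3-q-\frac12\min\{\lambda_1,\lambda_2,\lambda_3\}.
\]

\begin{main}
There is an absolute constant $C$ such that, whenever $q>0$,
\[
T(n,m,r)-Cr^2\le F(n,m,r)\le T(n,m,r).
\]
Every graph attaining the upper bound has the form $(a-1)K_{r+1}\cup H$. The upper bound is attained in each of the following cases.
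\begin{enumerate}[(i)]
\item The minimum is $\lambda_1$, the number $j=q/b$ is an integer, and $r+1-b-j$ divides $q$.
\item The minimum is $\lambda_2$, the number $s$ is an integer, and $r+1-b+s$ is even.
\end{enumerate}
\end{main}

The three terms correspond to three choices of $H$: two cliques with some edges between them, a nearly regular graph beside a clique, and a nearly regular graph beside isolated vertices. Each term is strictly the smallest for a positive proportion of the parameters. For example, when $(b,s)/(r+1)$ is near $(\frac12,\frac14)$, $(\frac14,\frac15)$ or $(\frac14,\frac1{20})$, the smallest is $\lambda_1$, $\lambda_2$ or $\lambda_3$ respectively.

When $q$ and $D$ both have order $r^2$, all the $\lambda_i$ have order $r^3$. The Main Theorem then lowers the bound of Theorem~\ref{thm:reg} by $\Theta(r^3)$, with the sharp constant. It also shows that a graph of the form in Conjecture~\ref{conj:cdk} is always within $O(r^2)$ triangles of the optimum.

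We write $N[v]$ for the closed neighborhood of $v$, and $y_+$ for $\max\{y,0\}$. Two vertices are \emph{close} if they are equal or adjacent. A \emph{non-edge} is an unordered pair of vertices that are not close. All implied constants are absolute.

Section~\ref{sec:weights} moves the problem to vertex-weighted graphs. Section~\ref{sec:delete} sharpens Chase's bound by a term that charges each vertex according to its degree. That charge is too small for vertices of low degree. In Section~\ref{sec:thin} we remove part of the weight of each deficient vertex and keep track of what this gains, and in Section~\ref{sec:opt} we optimize the resulting bound. Section~\ref{sec:constr} gives the constructions, and Section~\ref{sec:main} assembles the proof. The only outside result used in the proof is Razborov's theorem on the minimum density of triangles.

\section{Vertex Weights}\label{sec:weights}

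Fix a graph $G$ with vertex set $V$. A \emph{weighting} is a map $w\colon V\to[0,\infty)$. For $X\subseteq V$, let $w(X)=\sum_{v\in X}w_v$, and let $w|X$ be the weighting that agrees with $w$ on $X$ and is zero elsewhere. Put
\[
d_v=w(N[v]),\qquad U_{uv}=w(N[u]\cup N[v]),\qquad w^v=w|(V\setminus N[v]).
\]
We call $w$ \emph{admissible} if $d_v\le1$ for all $v$. Decreasing weights preserves admissibility.

Let $x=w(V)$ and $S=\sum_vw_vd_v$. Let $K$ be the sum of $w_uw_vw_y$ over all ordered triples $(u,v,y)$ of pairwise close vertices. Let $I_j$ be the sum of $\prod_{v\in X}w_v$ over all independent $j$-sets $X$. Inclusion--exclusion, as in Goodman's formula \cite{Good}, gives
\begin{equation}\label{eq:goodman}
2I_2=x^2-S,\qquad 6I_3=x^3-3xS+3\sum_vw_vd_v^2-K.
\end{equation}

\begin{definition}
Given an integer $a\ge0$, let $\beta=x-a$ and define
\begin{gather*}
\eta_a=\binom a2+a\beta-I_2,\qquad
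\Psi_a=I_3-\binom a3-\binom a2\beta+(a-1)\eta_a,\\
\delta=\sum_vw_v(1-d_v),\qquad
Q=\sum_vw_v(1-d_v)(d_v-\beta),\qquad
\Lambda=\frac{a+\beta^3-K}3.
\end{gather*}
We omit the subscript $a$ when it is clear. A quantity written without an argument is evaluated at $w$.
\end{definition}

Here $\eta$ and $\delta$ are the weighted surplus and deficiency, and $\Lambda$ measures the loss of triangles. Note that
\[
2\Bigl(\binom a2+a\beta\Bigr)=x^2-(a+\beta^2),\qquad
6\Bigl(\binom a3+\binom a2\beta\Bigr)=x^3-3x(a+\beta^2)+2(a+\beta^3).
\]
Together with \eqref{eq:goodman}, these give the identities
\begin{align}
2\eta&=S-a-\beta^2=\beta(1-\beta)-\delta,\label{eq:eta}\\
6\Psi&=6I_3-x^3+3xS-2(a+\beta^3)-6(1+\beta)\eta,\label{eq:psi}\\
\Lambda&=Q+2\Psi.\label{eq:loss}
\end{align}
Both $\eta$ and $\Psi$ are affine in each single weight. We write $\partial_v$ for the derivative with respect to $w_v$.

\begin{lemma}\label{lem:deriv}
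Let $a\ge1$. Then $\partial_v\eta=d_v-\beta$, and
\begin{align}
\partial_v\Psi&=-\eta_{a-1}(w^v)\label{eq:d1}\\
&=\eta+\beta(\beta-d_v)+\sum_{u\notin N[v]}w_u(1-d_u)+I_2(w|N[v]).\label{eq:d2}
\end{align}
Moreover, $\partial_u\partial_v\Psi$ equals $1+\beta-U_{uv}$ if $uv$ is a non-edge, and is zero otherwise.
\end{lemma}

\begin{proof}
We have $\partial_vI_2=x-d_v$ and $\partial_vI_3=I_2(w^v)$. Hence $\partial_v\eta=d_v-\beta$ and
\[
\partial_v\Psi=I_2(w^v)-\binom a2+(a-1)(d_v-\beta).
\]
This is \eqref{eq:d1}, because $w^v$ has total weight $(a-1)+(1+\beta-d_v)$. Differentiating again gives the last assertion.

The sum $\sum_{u\notin N[v]}w_u(x-d_u)$ counts the weight of each non-edge once for each of its ends outside $N[v]$. So
\[
I_2(w^v)=(x-d_v)(x-1)+\sum_{u\notin N[v]}w_u(1-d_u)-I_2+I_2(w|N[v]).
\]
Substituting $x=a+\beta$ and $I_2=\binom a2+a\beta-\eta$ gives \eqref{eq:d2}.
\end{proof}

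We use Razborov's theorem in the following weighted form. It is the triangle case of \cite[Theorem 5.1]{Reiher}, applied to the complement of $G$ with the weights rescaled.

\begin{thm}[Razborov \cite{Raz}]\label{thm:raz}
Suppose that $x=a\sigma+\tau$ and $S=a\sigma^2+\tau^2$, where $a\ge1$ is an integer and $\sigma\ge\tau\ge0$. Then $I_3\ge\binom a3\sigma^3+\binom a2\sigma^2\tau$. Equivalently,
\[
6I_3\ge x^3-3xS+2(a\sigma^3+\tau^3).
\]
\end{thm}

\begin{lemma}\label{lem:near}
Let $a\ge1$ and $0\le\beta\le1$. If $\eta=0$, then $\Psi\ge0$. If $-(1-\beta)^2/4\le\eta<0$, then $\Psi\ge-\eta^2/(1-\beta)$.
\end{lemma}

\begin{proof}
Since $\Psi_1=I_3\ge0$, we may assume $a\ge2$. For $0\le\xi\le(1-\beta)/3$, put $\sigma=1-\xi/a$ and $\tau=\beta+\xi$. Then $\beta\le\tau\le\sigma\le1$, $a\sigma+\tau=x$, and
\[
a+\beta^2-a\sigma^2-\tau^2=\xi\bigl(2(1-\beta)-(1+1/a)\xi\bigr)\ge\tfrac32(1-\beta)\xi.
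\]
The left side is zero at $\xi=0$, and is at least $(1-\beta)^2/2\ge-2\eta$ at $\xi=(1-\beta)/3$. Choose $\xi$ so that it equals $-2\eta$, taking $\xi=0$ if $\eta=0$. Then $a\sigma^2+\tau^2=S$ by \eqref{eq:eta}, and $(1-\beta)\xi\le-4\eta/3$.

Let $\chi(y)=2y^3-3(1+\beta)y^2+6\beta y$, so that $\chi'(y)=-6(1-y)(y-\beta)$. Theorem~\ref{thm:raz} and \eqref{eq:psi} give
\[
6\Psi\ge a\bigl(\chi(\sigma)-\chi(1)\bigr)+\chi(\tau)-\chi(\beta)\ge\chi(\tau)-\chi(\beta)\ge-3(1-\beta)\xi^2.
\]
Both assertions follow.
\end{proof}

\section{Deleting Closed Neighborhoods}\label{sec:delete}

We begin with a weighted form of the counting lemma of Chase \cite{Chase}. The version that allows repeated vertices appears in \cite{CGLTY}.

\begin{lemma}\label{lem:chase}
Every weighting satisfies $\sum_vw_v\bigl(K-K(w^v)\bigr)\le\sum_vw_vd_v^3$.
\end{lemma}

\begin{proof}
Give each quadruple in $V^4$ the product of its weights. Form a graph on its four positions by joining two positions when their vertices are close. Call a position \emph{attached} if it is not isolated and the other three positions form a triangle. By symmetry, four times the left side is the weighted count of attached positions, and four times the right side is the weighted count of positions of degree three.

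If some position is attached, then the graph is a triangle with a pendant edge, $K_4$ minus an edge, or $K_4$. In these cases the two counts agree, and equal $1$, $2$ and $4$ respectively.
\end{proof}

Let $\cW_a$ be the set of admissible weightings with $\eta_a\ge0$. This set is compact. By \eqref{eq:eta}, its members have $0\le\beta\le1$, and both inequalities are strict when $\eta>0$. Define
\[
\Phi_a=K+3\sum_vw_v(1-d_v)(d_v-\beta)_+-a-\beta^3.
\]
By \eqref{eq:loss}, $\Phi_a\ge-6\Psi_a$ on $\cW_a$.

The next proof combines Lemma~\ref{lem:chase} with variation of the vertex weights, a method used by Razborov \cite{Raz}, Nikiforov \cite{Nik} and Reiher \cite{Reiher}. Its role here is to show that an extremal weighting still has nonnegative surplus after a closed neighborhood is deleted.

\begin{thm}\label{thm:base}
If $a\ge1$ and $w\in\cW_a$, then $\Phi_a\le0$, and hence $\Psi_a\ge0$.
\end{thm}

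\begin{proof}
We use induction on $a$. Let $w$ maximize $\Phi_a$ on $\cW_a$. We first show that
\begin{equation}\label{eq:mindeg}
d_v\ge\beta\quad\text{whenever }w_v>0.
\end{equation}
Suppose that $v$ violates this, and decrease $w_v$ by a small $\tau>0$. Then $\eta$ increases, so we remain in $\cW_a$. For each $u$, one of $1-d_u$ and $d_u-\beta$ increases and the other is unchanged. The summand of $\Phi_a$ indexed by $v$ was zero, so the sum in $\Phi_a$ does not decrease. Also $K$ decreases by at most $3d_v^2\tau$, while $\beta^3$ decreases by $3\beta^2\tau+O(\tau^2)$. Thus $\Phi_a$ increases, a contradiction.

By \eqref{eq:mindeg} we have $\Phi_a(w)=-6\Psi_a(w)$, so $w$ also minimizes $\Psi_a$ on $\cW_a$. If $a=1$, then $\Psi_a=I_3\ge0$. If $\eta=0$, then $\Psi_a\ge0$ by Lemma~\ref{lem:near}. So assume $a\ge2$ and $\eta>0$.

Any positive weight $w_v$ can now be decreased slightly within $\cW_a$, so $\partial_v\Psi_a\le0$. By \eqref{eq:d1}, $w^v\in\cW_{a-1}$. Put $\beta_v=1+\beta-d_v$ and $c_{uv}=w(N[u]\cap N[v])$. Under $w^v$, the closed neighborhood of $u$ has weight $d_u-c_{uv}$, and $d_u-c_{uv}-\beta_v=U_{uv}-1-\beta$. The induction hypothesis therefore gives, whenever $w_v>0$,
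\begin{equation}\label{eq:ind}
K(w^v)+3\sum_{u\notin N[v]}w_u(1-d_u+c_{uv})(U_{uv}-1-\beta)_+\le a-1+\beta_v^3.
\end{equation}
In this sum we use
\begin{equation}\label{eq:drop}
(1-d_u+c_{uv})(U_{uv}-1-\beta)_+\ge(1-d_u)(U_{uv}-1-\beta).
\end{equation}
If $w_u>0$, then $w^u\in\cW_{a-1}$, so $S(w^u)\ge a-1+\beta_u^2$. It follows that
\[
\sum_{v\notin N[u]}w_v(U_{uv}-1-\beta)=S(w^u)-\beta_u(a-1+\beta_u)\ge(a-1)(d_u-\beta).
\]
Multiply \eqref{eq:ind} by $w_v$ and sum over $v$. The last two inequalities and Lemma~\ref{lem:chase} yield
\[
xK+3(a-1)Q\le\sum_vw_v\bigl(a-1+d_v^3+\beta_v^3\bigr)=x(a+\beta^3)-3(1+\beta)Q.
\]
Here we used $d^3+(1+\beta-d)^3=1+\beta^3-3(1+\beta)(1-d)(d-\beta)$. Since $(a-1)+(1+\beta)=x$, we conclude that $K+3Q\le a+\beta^3$. By \eqref{eq:mindeg}, this says that $\Phi_a\le0$.
\end{proof}

\begin{lemma}\label{lem:equality}
Let $a\ge1$, and let $w$ be admissible with $\eta_a>0$ and $\Psi_a=0$. Then $G$ has $a-1$ disjoint cliques, each of weight $1$.
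\end{lemma}

\begin{proof}
We may assume that $a\ge2$ and, after deleting vertices, that all weights are positive. Since $0\ge\Phi_a\ge-6\Psi_a=0$, the weighting $w$ maximizes $\Phi_a$. So the preceding proof applies to $w$, and equality holds in \eqref{eq:ind} and \eqref{eq:drop}. In particular each $w^v$ maximizes $\Phi_{a-1}$ on $\cW_{a-1}$. Applying \eqref{eq:mindeg} to $w^v$, we find that $\Psi_{a-1}(w^v)=0$ and that $U_{uv}\ge1+\beta$ for every non-edge $uv$. Equality in \eqref{eq:drop} now gives $c_{uv}(U_{uv}-1-\beta)=0$.

A disjoint union of cliques of weight at most $1$ has $S\le a+\beta^2$, by convexity. As $\eta>0$, the graph $G$ is not such a union. So some non-edge $uv$ has $c_{uv}>0$, and hence $U_{uv}=1+\beta$. At $w^v$ we then have $\partial_u\eta_{a-1}=0$, so decreasing the weight of $u$ keeps $w^v$ in $\cW_{a-1}$. Since $w^v$ minimizes $\Psi_{a-1}$ there, \eqref{eq:d1} gives $\eta_{a-2}(w|X)\ge0$, where $X=V\setminus(N[u]\cup N[v])$.

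Now $w(X)=a-1$, so \eqref{eq:eta} forces $\delta(w|X)=0$. Thus $w(N[y]\cap X)=1$ for every $y\in X$. In particular $X$ is a union of components of $G$, and it contributes nothing to $Q$. The rest of $G$ has weight $1+\beta$, so \eqref{eq:loss} with $a=1$ gives $K(w|(V\setminus X))+3Q\le1+\beta^3$. As $K+3Q=a+\beta^3$, we get
\[
K(w|X)\ge a-1=\sum_{y\in X}w_yd_y^2.
\]
This is possible only if $N[y]$ is a clique for every $y\in X$. So $X$ splits into $a-1$ cliques of weight $1$.
\end{proof}

\section{Thinning the Deficient Vertices}\label{sec:thin}

In this section and the next, $a\ge1$ and $w$ is admissible with $\eta>0$. Put
\[
\eps=\eta/\beta,\qquad z=\beta+\eps,\qquad\theta=\min\{z,1-2\beta\}.
\]
If $d_v\ge z$ for all $v$, then \eqref{eq:loss} and Theorem~\ref{thm:base} give $\Lambda\ge Q\ge\eps\delta$, which is the bound corresponding to $\lambda_1$. We will see that only the vertices of
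\[
A=\{v:d_v<\theta\}
\]
can bring $\Lambda$ below this value. Define
\[
g_v=\min\Bigl\{1,\frac{1-d_v}{1-\theta}\Bigr\},\qquad\alpha=\sum_vw_vg_v.
\]
By \eqref{eq:eta}, $\delta=\beta(1-\beta-2\eps)<\beta(1-z)$. Since $\alpha\le\delta/(1-\theta)$ and $1-\theta=\max\{1-z,2\beta\}$, we have
\begin{equation}\label{eq:alpha}
\alpha<\beta\qquad\text{and}\qquad\alpha\le(1-\beta)/2.
\end{equation}
Finally, let
\[
h(d)=(z-d)(1-2\beta-d),\qquad P_\tau(d)=-h(d)+(\tau-d)_+(1-\beta-d+\tau/3).
\]

\begin{thm}\label{thm:thin}
We have
\[
\Lambda\ge\eps\delta+\sum_{v\in A}w_vP_\alpha(d_v).
\]
If equality holds, then $G$ has $a-1$ disjoint cliques, each of weight $1$.
\end{thm}

\begin{proof}
Let $f_v=g_v$ if $d_v\le z$, and $f_v=g_v/2$ if $d_v>z$. Put $\varphi_v=f_vw_v$ and $w'=w-\varphi$. Then $w'$ is admissible. We expand the cubic polynomial $\Psi(w')$ about $w$, using Lemma~\ref{lem:deriv} and $\eta+\beta(\beta-d_v)=\beta(z-d_v)$. Since $\Lambda=Q+2\Psi$ and $Q=\eps\delta-\sum_vw_v(1-d_v)(z-d_v)$, the result is
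\begin{equation}\label{eq:expand}
\Lambda-\eps\delta-2\Psi(w')=\sum_vw_v(z-d_v)(2\beta f_v-1+d_v)+2\sum_{uv}w_uw_v\pi_{uv}+2I_3(\varphi).
\end{equation}
The second sum is over non-edges, and
\[
\pi_{uv}=f_u(1-d_v)+f_v(1-d_u)+f_uf_v(U_{uv}-1-\beta)+\varphi(N[u]\cap N[v]).
\]

Consider the first sum in \eqref{eq:expand}. A vertex $v\in A$ has $f_v=1$ and contributes $-w_vh(d_v)$. A vertex with $\theta\le d_v\le z$ contributes zero, because either $d_v=z$ or $\theta=1-2\beta$. A vertex with $d_v>z$ has $1-d_v\ge4\beta f_v$, and contributes at least $2\beta\varphi_v(d_v-z)$.

We next bound the non-edge terms. For each independent triple with at least two vertices in $A$, share its contribution to $I_3(\varphi)$ equally among those of its pairs that lie inside $A$. Discard the other triples. For $v\in A$, put $\kappa_v=1-\beta-d_v+\alpha/3$, and note that $\kappa_v\ge\beta$.

\begin{case}$u,v\in A$.\end{case}

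Let $X$ be the symmetric difference of $N[u]$ and $N[v]$. Then $U_{uv}=(d_u+d_v+w(X))/2$, so
\[
\pi_{uv}=1-\beta-\frac{d_u+d_v}2+\frac{w(X)}2+\varphi(N[u]\cap N[v]).
\]
Each $y\in N[u]\cup N[v]$ contributes at least $w_yg_y/2$ to the last two terms. Each other vertex $y$ forms an independent triple with $u$ and $v$, and the share that $uv$ receives from this triple is at least $w_uw_vw_yg_y/3$. So $w_uw_v\pi_{uv}$ and the shares of $uv$ total at least $w_uw_v(\kappa_u+\kappa_v)/2$.

\begin{case}$v\in A$ and $u\notin A$.\end{case}

Here $U_{uv}\ge d_u\ge\theta>d_v$ and $1-d_u=(1-\theta)g_u$. Since $g_u/2\le f_u\le g_u$,
\begin{align*}
2\pi_{uv}&\ge2(1-d_u)+2f_u(\theta-d_v)-2\beta f_u\\
&\ge g_u\bigl((1-\beta-d_v)+(1-\theta-\beta)\bigr)\ge g_u\kappa_v.
\end{align*}
The last step uses $1-\theta-\beta\ge\beta>\alpha$.

\begin{case}$u,v\notin A$.\end{case}

Using $U_{uv}\ge d_u$, $f_u\le1$ and $1-d_v\ge2\beta f_v$, we get
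\[
\pi_{uv}\ge f_u(1-d_v)-\beta f_uf_v\ge\beta f_uf_v.
\]

We now collect these estimates. For $v\in A$, let $e_v=\sum_{u\notin N[v]}w_ug_u$, so that $e_v\ge(\alpha-d_v)_+$. By the three cases, the last two terms of \eqref{eq:expand} total at least
\[
\sum_{v\in A}w_v\kappa_ve_v+2\beta I_2(\varphi|(V\setminus A)).
\]
Define the nonnegative quantity
\[
Z=\sum_{v\in A}w_v\bigl(e_v-(\alpha-d_v)_+\bigr)+I_2(\varphi|(V\setminus A))+\sum_v\varphi_v(d_v-z)_+.
\]
As $\kappa_v\ge\beta$, we have shown that
\begin{equation}\label{eq:slack}
\Lambda-\eps\delta-\sum_{v\in A}w_vP_\alpha(d_v)\ge2\Psi(w')+\beta Z.
\end{equation}

Write $\eta'=\eta(w')$. If $\eta'>0$, then the right side of \eqref{eq:slack} is nonnegative by Theorem~\ref{thm:base}. If it is zero, then Lemma~\ref{lem:equality} gives $a-1$ disjoint cliques of $w'$-weight $1$. These also have $w$-weight $1$, since $w\ge w'$ and $w$ is admissible. It remains to show that the right side is strictly positive when $\eta'\le0$.

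Let $\nu=\varphi(V)$ and $\beta'=\beta-\nu$. Then $\nu\le\alpha$, so $0<\beta'<1$ by \eqref{eq:alpha}. Expanding $\eta(w')$ gives
\begin{equation}\label{eq:etaprime}
\eta'=\eta-\sum_v\varphi_v(d_v-\beta)-I_2(\varphi)=\eps\beta'+\sum_v\varphi_v(z-d_v)-I_2(\varphi).
\end{equation}
We draw two conclusions. First, $z-d_v\ge(\alpha-d_v)_+$ for $v\in A$, and
\[
I_2(\varphi)\le\sum_{v\in A}w_ve_v+I_2(\varphi|(V\setminus A)).
\]
So \eqref{eq:etaprime} implies $\eta'>-Z$. Second, $2\varphi_v=w_vg_v$ when $d_v>z$. So \eqref{eq:etaprime} and \eqref{eq:alpha} imply
\[
-2\eta'\le\alpha(1-\beta)+\nu^2\le\alpha(1-\beta')\le(1-\beta')^2/2.
\]
Thus Lemma~\ref{lem:near} applies to $w'$, and gives
\[
2\Psi(w')\ge-\frac{2(\eta')^2}{1-\beta'}\ge\alpha\eta'\ge\beta\eta'>-\beta Z.\qedhere
\]
\end{proof}

\section{Optimizing over the Degrees}\label{sec:opt}

The bound in Theorem~\ref{thm:thin} depends only on the weights and the numbers $d_v$. Minimizing it produces the three phases. Let $\gamma$ be the smaller root of $\gamma(1-\gamma)=\delta$. Since $\delta\le\beta(1-\beta)$, we have $\delta\le\gamma\le\beta$. The function
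\[
R(\tau)=\frac{\beta^3-(\beta-\tau)^3-\tau(\tau-\delta)}3
\]
is concave for $\tau\le\beta$. As $\gamma-\delta=\gamma^2$, it satisfies
\[
R(\gamma)=\beta\gamma(\beta-\gamma),\qquad R(\delta)=\frac{\beta^3-(\beta-\delta)^3}3.
\]

\begin{lemma}\label{lem:opt}
We have $\eps\delta+\sum_{v\in A}w_vP_\alpha(d_v)\ge\min\{\eps\delta,R(\gamma),R(\delta)\}$.
\end{lemma}

\begin{proof}
We may assume $w(A)>0$, so that $\theta>0$ and $\delta>0$. Put
\[
\mu=\min\{\eps\delta,R(\gamma),R(\delta)\}-\eps\delta\le0.
\]
We must show that $\sum_{v\in A}w_vP_\alpha(d_v)\ge\mu$. With $\alpha_0=\alpha-w(A)\ge0$, the definition of $g_v$ gives
\begin{equation}\label{eq:moments}
\sum_{v\in A}w_v(1-d_v)+\alpha_0(1-\theta)=\delta,\qquad
\sum_{v\in A}w_vd_v+\alpha_0\theta=\alpha-\delta.
\end{equation}
In particular $\alpha\ge\delta$.

Let $\ell_\tau(d)=-h(d)+(\tau-d)(1-\beta-d+\tau/3)$. The quadratic terms cancel, so $\ell_\tau(d)=(1-d)\ell_\tau(0)+d\,\ell_\tau(1)$. Using $2\beta z=\beta+\beta^2-\delta$, we find
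\[
\ell_\tau(0)=B+\tau-\eps,\qquad\ell_\tau(1)=B-\tau/3,\qquad\text{where }B=\beta^2-\delta-\beta\tau+\tau^2/3.
\]
Consequently
\begin{equation}\label{eq:R}
\delta\,\ell_\tau(0)+(\tau-\delta)\,\ell_\tau(1)=R(\tau)-\eps\delta.
\end{equation}
For $0\le d\le\theta$ we have $1-\beta-d>0$. So in this range, and for $\tau\ge0$, the value $P_\tau(d)$ is at least $\ell_\tau(d)$ and is nondecreasing in $\tau$. Note also that $h(\theta)=0$.

\begin{case}$\alpha\le\min\{\gamma,\theta\}$.\end{case}

Here $\ell_\alpha(\theta)\le0$. By \eqref{eq:moments} and \eqref{eq:R},
\[
\sum_{v\in A}w_vP_\alpha(d_v)\ge\sum_{v\in A}w_v\ell_\alpha(d_v)+\alpha_0\ell_\alpha(\theta)=R(\alpha)-\eps\delta.
\]
This is at least $\mu$, because $\delta\le\alpha\le\gamma$ and $R$ is concave on $[\delta,\gamma]$.

\begin{case}$\alpha>\min\{\gamma,\theta\}$.\end{case}

Let $\tau=\min\{\alpha,\gamma\}$, so that $\tau\ge\delta$. We claim that
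\begin{equation}\label{eq:point}
\delta P_\tau(d)\ge\mu(1-d)\qquad\text{for }0\le d\le\theta.
\end{equation}
If $\gamma\ge\theta$, then $\tau\ge\theta$ and $P_\tau$ is affine on $[0,\theta]$. If $\gamma<\theta$, then $\tau=\gamma$, and $P_\tau$ is affine on $[0,\gamma]$ and concave on $[\gamma,\theta]$. So it suffices to check the endpoints of these intervals.

At $d=\theta$ we have $P_\tau(\theta)\ge0$. At $d=0$, \eqref{eq:R} gives $\delta P_\tau(0)\ge\delta\,\ell_\delta(0)=R(\delta)-\eps\delta\ge\mu$. If $\gamma<\theta$, then at $d=\gamma$ it gives
\[
\delta P_\gamma(\gamma)=(1-\gamma)\,\gamma\,\ell_\gamma(\gamma)=(1-\gamma)\bigl(R(\gamma)-\eps\delta\bigr)\ge\mu(1-\gamma).
\]
This proves \eqref{eq:point}. Since $\alpha\ge\tau$ and $\mu\le0$, we conclude from \eqref{eq:moments} that
\[
\delta\sum_{v\in A}w_vP_\alpha(d_v)\ge\mu\sum_{v\in A}w_v(1-d_v)\ge\mu\delta.\qedhere
\]
\end{proof}

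\section{Constructions}\label{sec:constr}

From now on let $M=r+1$. For a graph $G$, put
\[
\operatorname{def}(G)=r|V(G)|-2e(G),\qquad\widehat K(G)=|V(G)|+6e(G)+6k_3(G).
\]
Both quantities are additive over disjoint unions. The second counts ordered triples of pairwise close vertices, so $\widehat K(K_c)=c^3$.

All three constructions use the following block. Its regular instances appear in \cite{CGLTY} and, in complementary form, in work of Lo \cite{Lo}.

\begin{lemma}\label{lem:block}
Let $c$ and $j$ be integers with $0\le c\le r$ and $0\le j\le(M-c)/2$. There is a graph $L=L(c,j)$ on $M+c$ vertices with $\Delta(L)\le r$ such that
\[
\operatorname{def}(L)=c(M-c-2j),\qquad\widehat K(L)=M^3+c^3-3j\operatorname{def}(L)-E,
\]
where $0\le E\le M^2$. Moreover $E=0$ if $M-c-j$ divides $cj$.
\end{lemma}

\begin{proof}
We construct a bipartite graph $J$ with parts $X$ and $Y$ of sizes $c+j$ and $y=M-j$. Since $c\le|X|\le y$, we can assign to each $v\in X$ an integer $p_v\in[c,y]$ so that these integers sum to $cy$ and at most one lies strictly between $c$ and $y$. The excesses $p_v-c$ sum to $c(M-c-2j)=c(y-c)-cj$. So no intermediate value occurs if $y-c$ divides $cj$.

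Order $Y$ cyclically, and join the vertices of $X$ to consecutive intervals of lengths $p_v$. Each $v\in Y$ then has degree $p_v=c$. Let $L$ be the complement of $J$. Then $\Delta(L)\le r$ and $\operatorname{def}(L)=\sum_v(p_v-c)=c(M-c-2j)$.

The graph $L$ has no independent triple. So \eqref{eq:loss}, with $a=1$ and all weights $1/M$, gives
\[
\widehat K(L)=M^3+c^3-3\sum_v(p_v-c)(M-p_v).
\]
Since $M-p_v=j+(y-p_v)$, the lemma holds with $E=3\sum_v(p_v-c)(y-p_v)$.
\end{proof}

Write $L(c)=L(c,\lfloor(M-c)/2\rfloor)$. Then $\operatorname{def}(L(c))\le r$ and $\widehat K(L(c))=M^3+c^3+O(r^2)$. If $M-c$ is even, then $L(c)$ is $r$-regular and $\widehat K(L(c))=M^3+c^3$.

A standard switching lets us correct the number of edges.

\begin{lemma}\label{lem:switch}
Let $H$ have more than $r$ vertices, with $\Delta(H)\le r$ and $\operatorname{def}(H)\ge2$. Then some graph on the same vertices has $e(H)+1$ edges, maximum degree at most $r$, and at least $k_3(H)-r$ triangles.
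\end{lemma}

\begin{proof}
If some non-edge has both ends of degree less than $r$, add it. Otherwise choose either adjacent vertices $u,v$ of degree less than $r$, or a vertex $u=v$ of degree at most $r-2$. There is a vertex $u'\notin N[u]$, and it must have degree $r$. The set $N[v]$ has at most $r$ elements, and one of them, $u$, is not adjacent to $u'$. So $u'$ has a neighbor $v'\notin N[v]$. Replace the edge $u'v'$ by $uu'$ and $vv'$. This destroys fewer than $r$ triangles.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\begin{proof}
Let $G_0=aK_M\cup K_b$, so that $\widehat K(G_0)=aM^3+b^3$. Every graph $G$ with $n$ vertices satisfies
\begin{equation}\label{eq:convert}
k_3(G)=k_3(G_0)-\bigl(e(G)-e(G_0)\bigr)-\frac{aM^3+b^3-\widehat K(G)}6.
\end{equation}

For the upper bound, suppose that $G$ has $m$ edges and $\Delta(G)\le r$. Give every vertex weight $1/M$. This weighting is admissible, and
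\[
\beta=\frac bM,\qquad\eta=\frac q{M^2}>0,\qquad\delta=\frac D{M^2},\qquad\gamma=\frac sM,\qquad K=\frac{\widehat K(G)}{M^3}.
\]
The numbers $\eps\delta$, $R(\gamma)$ and $R(\delta)$ are $\lambda_1/M^3$, $\lambda_2/M^3$ and $\lambda_3/M^3$. By Theorem~\ref{thm:thin} and Lemma~\ref{lem:opt}, $M^3\Lambda\ge\min\{\lambda_1,\lambda_2,\lambda_3\}$. Now \eqref{eq:convert} gives
\[
k_3(G)=k_3(G_0)-q-\tfrac12M^3\Lambda\le T(n,m,r).
\]
If equality holds, then it holds in Theorem~\ref{thm:thin}, so $G$ contains $a-1$ disjoint copies of $K_M$. These are components, since $\Delta(G)\le r$.

For the lower bound, let $j=\lfloor q/b\rfloor$, $s_0=\lfloor s\rfloor$ and $i=\lfloor D/M\rfloor$. Since $D\ge0$ we have $j\le(M-b)/2$, and since $\delta\le\gamma\le\beta$ we have $s_0,i\le b$. Consider the following graphs on $M+b$ vertices:
\[
H_1=L(b,j),\qquad H_2=L(b-s_0)\cup K_{s_0},\qquad H_3=L(b-i)\cup iK_1.
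\]
Their deficiencies are $b(M-b-2j)$, $s_0(M-s_0)+O(r)$ and $ir+O(r)$. Each of these is $D+O(r)$. Lemma~\ref{lem:block} also gives
\begin{align*}
\widehat K(H_1)&=M^3+b^3-3Dq/b+O(r^2),\\
\widehat K(H_2)&=M^3+(b-s)^3+s^3+O(r^2),\\
\widehat K(H_3)&=M^3+(b-D/M)^3+O(r^2).
\end{align*}
That is, $\widehat K(H_l)=M^3+b^3-3\lambda_l+O(r^2)$ for $l=1,2,3$.

Choose $l$ with $\lambda_l$ smallest. Then $(a-1)K_M\cup H_l$ has $n$ vertices and $m+O(r)$ edges, and by \eqref{eq:convert} it has $T(n,m,r)+O(r^2)$ triangles. We reach exactly $m$ edges in $O(r)$ steps, each of which either deletes an edge of $H_l$ or applies Lemma~\ref{lem:switch} to $H_l$. The lemma applies as long as there are fewer than $m$ edges in total, because $m\le nr/2$. Each step loses at most $r$ triangles, so $F(n,m,r)\ge T(n,m,r)-O(r^2)$.

In case (i) for $H_1$, and in case (ii) for $H_2$, no rounding occurs and the term $E$ in Lemma~\ref{lem:block} is zero. So $(a-1)K_M\cup H_l$ has exactly $m$ edges and exactly $T(n,m,r)$ triangles.
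\end{proof}

\section{Open Problems}

We have not determined the term of order $r^2$ in $F(n,m,r)$ for all parameters. The error in the Main Theorem cannot be replaced by $o(r^2)$. Indeed, let $a=1$ and $D=0$, with $n$ odd and $b>2\lfloor n/5\rfloor$. By \eqref{eq:loss}, the number of triangles in $G$ falls short of $T(n,m,r)$ by the number of triangles in its $b$-regular complement. Cambie, de Joannis de Verclos and Kang \cite{CDK} showed that this is at least $n^2/300$. An exact formula must therefore take parity into account.

The problem for $K_t$ with $t\ge4$ and $q>0$ also remains open. The Main Theorem suggests the following form of Conjecture~\ref{conj:cdk}: for each fixed $t$, some graph $(a-1)K_{r+1}\cup H$ with the prescribed parameters has within $O_t(r^{t-1})$ of the maximum number of copies of $K_t$.

\begin{thebibliography}{99}

\bibitem{CDK}
S.~Cambie, R.~de Joannis de Verclos and R.~J. Kang.
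\newblock Regular Tur\'an numbers and some Gan--Loh--Sudakov-type problems.
\newblock {\em J. Graph Theory}, 102, 2023. arXiv:1911.08452.

\bibitem{CC}
D.~Chakraborti and D.~Q. Chen.
\newblock Many cliques with few edges and bounded maximum degree.
\newblock {\em J. Combin. Theory Ser. B}, 151, 2021. arXiv:2003.07943.

\bibitem{CD}
T.-W. Chao and Z.~Dong.
\newblock A simple proof of the Gan--Loh--Sudakov conjecture.
\newblock {\em Electron. J. Combin.}, 29, 2022.

\bibitem{Chase}
Z.~Chase.
\newblock The maximum number of triangles in a graph of given maximum degree.
\newblock {\em Adv. Comb.}, 2020. arXiv:1912.01600.

\bibitem{CGLTY}
Y.-H. Chen, S.-C. Gong, C.~Lu, Z.~Tu and L.-T. Yuan.
\newblock The maximum number of triangles in regular graphs.
\newblock arXiv:2610.39461, 2026.

\bibitem{CR}
J.~Cutler and A.~J. Radcliffe.
\newblock The maximum number of complete subgraphs in a graph with given maximum degree.
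\newblock {\em J. Combin. Theory Ser. B}, 104:60--71, 2014.

\bibitem{GLS}
W.~Gan, P.-S. Loh and B.~Sudakov.
\newblock Maximizing the number of independent sets of a fixed size.
\newblock {\em Combin. Probab. Comput.}, 24:521--527, 2015.

\bibitem{Good}
A.~W. Goodman.
\newblock On sets of acquaintances and strangers at any party.
\newblock {\em Amer. Math. Monthly}, 66:778--783, 1959.

\bibitem{Kat}
G.~Katona.
\newblock A theorem of finite sets.
\newblock In {\em Theory of Graphs (Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem{KR}
R.~Kirsch and A.~J. Radcliffe.
\newblock Many triangles with few edges.
\newblock {\em Electron. J. Combin.}, 26, 2019. arXiv:1709.06163.

\bibitem{Kru}
J.~B.~Kruskal.
\newblock The number of simplices in a complex.
\newblock In {\em Mathematical Optimization Techniques}, pages 251--278. Univ. of California Press, 1963.

\bibitem{Lo}
A.~Lo.
\newblock Cliques in graphs with bounded minimum degree.
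\newblock {\em Combin. Probab. Comput.}, 21, 2012. arXiv:1009.5296.

\bibitem{Nik}
V.~Nikiforov.
\newblock The number of cliques in graphs of given order and size.
\newblock {\em Trans. Amer. Math. Soc.}, 363:1599--1618, 2011.

\bibitem{Raz}
A.~A. Razborov.
\newblock On the minimal density of triangles in graphs.
\newblock {\em Combin. Probab. Comput.}, 17:603--618, 2008.

\bibitem{Reiher}
C.~Reiher.
\newblock The clique density theorem.
\newblock {\em Ann. of Math.}, 184:683--707, 2016. arXiv:1212.2454.

\end{thebibliography}
\end{document}
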